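\documentclass[reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\alp}[1]{\al^{(#1)}}
\newcommand{\bep}[1]{\be^{(#1)}}
\newcommand{\hS}{\hat{\mathfrak S}_n}
\newcommand{\hA}{\hat{\mathfrak A}_n}
\newcommand{\spn}[1]{\langle\!\langle#1\rangle\!\rangle}
\newcommand{\bspn}[1]{\overline{\spn{#1}}}
\newcommand{\tphi}{\tilde\phi}

\title[Proportional spin characters: a short proof]
{A short proof of the classification of proportional spin characters in characteristic 3}
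\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two irreducible characters of a finite group may become proportional on restriction to the $p$-regular classes. Fayers and McDowell determined when this happens for $p=3$ and spin characters of the double covers of the symmetric and alternating groups.

We give a short proof of their classification, including the constants of proportionality, which uses no blocks, branching rules or decomposition numbers. The problem is equivalent to the equation $P_\mu s_\tau=P_\nu s_\sigma$ between symmetric functions, whose solutions we find using unique factorisation and Weyl's dimension formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a finite group $G$ and a prime $p$, the \emph{$p$-modular reduction} of a character of $G$ is its restriction to the elements of order prime to $p$. Distinct irreducible characters are linearly independent, but their reductions can be equal or proportional. Each such coincidence is a proportionality between two rows of the decomposition matrix.

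We consider the double covers $\hS$ and $\hA$ of the symmetric and alternating groups, and their \emph{spin} characters, meaning the characters of representations in which the central involution of the cover acts as $-1$. Earlier work on the question for these groups includes the following.
\begin{itemize}
\item Wildon \cite{W} dealt with pairs of characters of the symmetric group itself.
\item Fayers and McDowell \cite{FM2} dealt with pairs consisting of a spin and a non-spin character of $\hS$. Here only $p=2$ gives examples.
\item Pairs of spin characters were treated by McDowell \cite{McD} for $p\ne3$, and by Fayers and McDowell \cite{FM3} for $p=3$.
\end{itemize}

Our purpose is to give a simpler proof of the last result, \cite[Theorems 1.1 and 1.2]{FM3}. From now on a bar denotes $3$-modular reduction. Irreducible spin characters are labelled by strict partitions of $n$. For such a partition $\al$, let $\ep(\al)\in\{0,1\}$ be the parity of its number of even parts, and let $(\alp0,\alp1)$ be its $3$-bar-quotient (see \S\ref{ss:partitions}). The number of parts of a partition $\la$ is denoted $\ell(\la)$. The classification involves the condition
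\begin{equation}\label{eq:form}
(\alp0,\alp1)=(\rho+\si,\tau),\quad(\bep0,\bep1)=(\rho+\tau,\si)\quad\text{for some $2$-cores $\rho,\si,\tau$}.
\end{equation}

\begin{theorem}\label{thm:S}
Two different irreducible spin characters $\chi,\psi$ of $\hS$, with labels $\al,\be$, have proportional $3$-modular reductions exactly when
\begin{enumerate}
\item $\al=\be$ or \eqref{eq:form} holds, and
\item every $\gamma\in\{\al,\be\}$ with $\ep(\gamma)=1$ has a part divisible by $3$.
\end{enumerate}
The reductions then satisfy $\bar\chi=2^{(\ell(\alp0)-\ell(\bep0)-\ep(\al)+\ep(\be))/2}\,\bar\psi$.
\end{theorem}

\begin{theorem}\label{thm:A}
Two different irreducible spin characters $\chi,\psi$ of $\hA$, with labels $\al,\be$, have proportional $3$-modular reductions exactly when
\begin{enumerate}
\item $\al=\be$ or \eqref{eq:form} holds, and
\item every $\gamma\in\{\al,\be\}$ with $\ep(\gamma)=0$ has a part divisible by $3$.
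\end{enumerate}
The reductions then satisfy $\bar\chi=2^{(\ell(\alp0)-\ell(\bep0)+\ep(\al)-\ep(\be))/2}\,\bar\psi$.
\end{theorem}

The proof in \cite{FM3} moves between blocks by means of runner-swapping functions. Its `if' part uses decomposition numbers of RoCK blocks in characteristics $2$ and $3$, together with the main theorem of \cite{FM2}. Its `only if' part is an induction on the weight with a case analysis on the abacus. We need none of these ingredients.

The textbook facts that we assume are collected in \S\ref{sec:defs}. In \S\ref{sec:avg} we pass to averaged characters, by a condensed form of the argument in \cite[\S3]{FM3}. In \S\ref{sec:prod} we show that proportionality amounts to the equation $P_{\alp0}s_{\alp1}=P_{\bep0}s_{\bep1}$. We verify in \S\ref{sec:if} that \eqref{eq:form} gives solutions of this equation, and in \S\ref{sec:onlyif} that there are no others with $\al\ne\be$.

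Several of the tools have earlier sources, although we prove each of them here. The criterion of \S\ref{sec:prod} can also be read off from the linear relations among reduced $Q$-functions found by Nakajima and Yamada \cite[\S2]{NY}. The map $\Phi$ in that section is a version of an isomorphism of Leidwanger \cite{L}, and we construct it by sorting fermions modulo $3$ as in \cite[\S5]{MNSY}. The identity in \S\ref{sec:if} is due to Fayers and McDowell \cite{FM2,FM3}, who deduce it from modular representation theory. The irreducibility of Schur functions, used in \S\ref{sec:onlyif}, goes back to Farahat \cite{F}. What we add is the application of these tools to the present problem, a direct proof of the identity, and the solution of the equation in \S\ref{ss:solve}.

\section{Definitions and standard results}\label{sec:defs}

\subsection{Partitions and $3$-bar-quotients}\label{ss:partitions}

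Partitions are padded with zeros and added componentwise, and $\la'$ is the conjugate of $\la$. The \emph{parts} of $\la$ are its positive entries, and $m\in\la$ means that $m$ is one of them. A partition without repeated parts is \emph{strict}. The \emph{$2$-cores} are the staircases $\ka_r=(r,r-1,\dots,1)$ with $r\ge0$. They are precisely the partitions with no rim $2$-hook, and they have no rim hook of any even length.

The rule $(d,\la)\mapsto B(d,\la)=\{\la_i-i+d: i\ge1\}$ is a bijection from pairs consisting of an integer and a partition to subsets of $\Z$ which differ from $\Z_{<0}$ in finitely many elements. For a strict partition $\al$, let $\alp0$ be the strict partition with parts $\{m:3m\in\al\}$, and define $d(\al)$ and $\la(\al)$ by
\begin{equation}\label{eq:beads}
B(d(\al),\la(\al))=\{m\ge0: 3m+1\in\al\}\cup\{m<0:-3m-1\notin\al\}.
\end{equation}
Then $\al\mapsto(\alp0,d(\al),\la(\al))$ is a bijection onto the triples consisting of a strict partition, an integer and a partition. Put $\alp1=\la(\al)$ if $d(\al)>0$, and $\alp1=\la(\al)'$ otherwise. The pair $(\alp0,\alp1)$ is the \emph{$3$-bar-quotient} in the convention of \cite{FM3}, where \eqref{eq:beads} appears as runner~$1$ of the abacus.

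Lowering one element of \eqref{eq:beads} by $1$, into a vacant place, lowers $|\la(\al)|$ by $1$ and $|\al|$ by $3$. When $\la(\al)$ is empty, the parts of $\al$ prime to $3$ are $1,4,\dots,3d-2$ or $2,5,\dots,-3d-1$, where $d=d(\al)$. Hence
\begin{equation}\label{eq:size}
|\al|=3\bigl(|\alp0|+|\alp1|\bigr)+\tfrac12d(3d-1).
\end{equation}
As $d\mapsto d(3d-1)$ is injective on $\Z$, the numbers $|\al|$ and $|\alp0|+|\alp1|$ determine $d(\al)$.

\subsection{Symmetric functions}

Our reference is \cite[Chapter I and \S III.8]{M}. The ring of symmetric functions is the polynomial ring $\Lambda=\R[h_1,h_2,\dots]=\R[p_1,p_2,\dots]$. It has a basis of Schur functions $s_\la=\det(h_{\la_i-i+j})$, where $h_0=1$ and $h_k=0$ for $k<0$. We use this determinant to define $s_\la$ for any finite sequence $\la$ of integers. The subring $\Gamma=\R[p_1,p_3,p_5,\dots]$ has a basis of Schur $P$-functions $P_\mu$, with $\mu$ strict. We set
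\[
Q_\mu=2^{\ell(\mu)}P_\mu,\qquad v_\mu=2^{\ell(\mu)/2}P_\mu,\qquad H(z)=\sum_{k\ge0}h_kz^k.
\]
The ring involution $\omega\colon s_\la\mapsto s_{\la'}$ fixes $\Gamma$ pointwise and sends $H(z)$ to $H(-z)^{-1}$.

In the lexicographic order on monomials in $x_1,x_2,\dots$, the leading terms of $s_\la$ and $P_\mu$ are $x^\la$ and $x^\mu$, with coefficient $1$. In particular, the leading exponent of a non-zero homogeneous element of $\Gamma$ is a strict partition.

The Murnaghan--Nakayama rule gives
\begin{equation}\label{eq:MN}
k\,\frac{\partial s_\la}{\partial p_k}=\sum_\eta\pm s_\eta,
\end{equation}
where $\eta$ runs over the partitions obtained by removing a rim $k$-hook from $\la$. Weyl's dimension formula says that, in $N\ge\ell(\la)$ variables,
\begin{equation}\label{eq:Weyl}
s_\la(1,\dots,1)=\prod_{1\le i<j\le N}\frac{\la_i-\la_j+j-i}{j-i}.
\end{equation}
We also need the following well-known facts about staircases.

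\begin{lemma}\label{lem:stair}\leavevmode
\begin{enumerate}
\item For a partition $\la$, we have $s_\la\in\Gamma$ if and only if $\la$ is a $2$-core. Moreover $s_{\ka_r}=P_{\ka_r}$.
\item If $\theta$ is a partition with $\ell(\theta)\le r$, then $P_{\theta+\ka_r}=s_\theta s_{\ka_r}$ in $r+1$ variables.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first claim is \eqref{eq:MN} for even $k$. If $s_{\ka_r}-P_{\ka_r}$ were non-zero, its leading exponent would be a strict partition of $|\ka_r|$, different from $\ka_r$, with all parts at most $r$. There is no such partition.

(ii) The first $r+1$ entries of $\theta+\ka_r$ are distinct, so the definition of $P$-functions by symmetrisation \cite[III (2.2), with $t=-1$]{M} and the bialternant formula give
\[
P_{\theta+\ka_r}=\sum_{w\in\mathfrak S_{r+1}}w\Bigl(x^{\theta+\ka_r}\prod_{i<j}\frac{x_i+x_j}{x_i-x_j}\Bigr)=s_\theta\prod_{i<j}(x_i+x_j).
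\]
Taking $\theta$ empty identifies the last product as $P_{\ka_r}=s_{\ka_r}$.
\end{proof}

\subsection{Spin characters}

For $n\le1$ our theorems are vacuous, so let $n\ge2$, and let $G$ be $\hS$ or $\hA$. The \emph{type} of $g\in G$ is the cycle type of the underlying permutation. Thus $g$ is $3$-regular if and only if its type has no part divisible by $3$.

For a class function $\chi$ on $G$, let $\chi^\dagger$ be its product with the sign character if $G=\hS$, and its conjugate by an element of $\hS\setminus\hA$ if $G=\hA$. Say that a strict partition $\al$ of $n$ \emph{splits} if $G=\hS$ and $\ep(\al)=1$, or if $G=\hA$ and $\ep(\al)=0$. The next theorem is Schur's description of the spin characters; see \cite[Chapter 8]{HH}.

\begin{theorem}\label{thm:Schur}
The irreducible spin characters of $G$ are labelled by the strict partitions $\al$ of $n$, with the following properties.
\begin{enumerate}
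\item If $\al$ does not split, it labels one character $\chi=\chi^\dagger$. If $\al$ splits, it labels two characters $\chi$ and $\chi^\dagger$, which differ on the elements of type $\al$ and nowhere else.
\item A character of $\hS$ labelled by $\al$ restricts to the sum of the characters of $\hA$ labelled by $\al$.
\item Let $\spn\al$ be $2^{\ep(\al)/2}$ times the mean of the characters of $\hS$ labelled by $\al$. Then $\spn\al$ vanishes on elements whose type has an even part, and
\[
v_\al=\sum_\nu 2^{\ell(\nu)/2}z_\nu^{-1}\spn\al(g_\nu)\,p_\nu .
\]
Here $\nu$ runs over the partitions of $n$ into odd parts, $g_\nu$ is a suitable element of type $\nu$ (independent of $\al$), and $z_\nu$ is the order of the centraliser of a permutation of cycle type $\nu$.
\end{enumerate}
\end{theorem}

An element of $\hS$ of type $\nu$ is conjugate to $g_\nu$ or to its product with the central involution. So part (iii) shows that, for strict partitions $\al,\be$ of $n$ and $c\in\R$,
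\begin{equation}\label{eq:ideal}
\bspn\al=c\,\bspn\be\quad\Longleftrightarrow\quad v_\al-cv_\be\in I,
\end{equation}
where $I$ is the ideal of $\Gamma$ generated by the $p_{3k}$ with $k$ odd.

\subsection{Creation operators}

Let $T_z\colon\Lambda\to\Lambda[z^{-1}]$ be the algebra homomorphism $p_k\mapsto p_k-z^{-k}$. Bernstein's formula \cite[\S I.5, Example 29]{M} states that
\begin{equation}\label{eq:Bern}
H(z)\,T_z(s_\la)=\sum_{i\in\Z}s_{(i,\la_1,\la_2,\dots)}z^i.
\end{equation}
For its analogue in $\Gamma$, define linear operators $\phi_m$ by
\begin{equation}\label{eq:phi}
H(z)H(-z)^{-1}\,T_z(f)=\sum_{m\in\Z}\phi_m(f)z^m\qquad(f\in\Gamma).
\end{equation}
Then (see \cite{J} or \cite[\S III.8]{M}) we have
\begin{gather}
Q_\al=\phi_{\al_1}\cdots\phi_{\al_{\ell(\al)}}(1),\label{eq:create}\\
\phi_l\phi_m+\phi_m\phi_l=2(-1)^m\delta_{l,-m},\qquad\phi_0(1)=1,\qquad\phi_m(1)=0\ \text{ for }m<0.\label{eq:Cliff}
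\end{gather}
We identify an element of a ring with the operator of multiplication by it. Replacing $f$ by $p_kf$ in \eqref{eq:phi} gives
\begin{equation}\label{eq:comm1}
[p_k,\phi_m]=\phi_{m+k}\qquad(k\text{ odd}).
\end{equation}

Finally we recall the wedge model for Schur functions \cite[Lectures 4--6]{KR}. Identify the basis element $u^ds_\la$ of $\Lambda[u^{\pm1}]$ with the formal wedge $w_{b_1}\wedge w_{b_2}\wedge\cdots$, where $b_1>b_2>\cdots$ are the elements of $B(d,\la)$. Let $\xi_m$ be left exterior multiplication by $w_m$, and let $\xi_m^*$ be the corresponding contraction. Up to sign, these operators insert $m$ into $B(d,\la)$ and delete $m$ from it, giving $0$ when that is impossible. They change $d$ by $\pm1$. They satisfy $\xi_m\xi_m^*+\xi_m^*\xi_m=1$, and all other anticommutators among them vanish. In this model the Murnaghan--Nakayama rule says that $p_k$ acts as the derivation $w_m\mapsto w_{m+k}$. Hence
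\begin{equation}\label{eq:comm2}
[p_k,\xi_m]=\xi_{m+k},\qquad[p_k,\xi_m^*]=-\xi_{m-k}^*.
\end{equation}

\section{Passing to averaged characters}\label{sec:avg}

In this section we deduce both main theorems from a single statement about the functions $\spn\al$. The proof of that statement occupies the rest of the paper.

\begin{theorem}\label{thm:avg}
For strict partitions $\al\ne\be$ of $n$, the functions $\bspn\al$ and $\bspn\be$ are proportional if and only if \eqref{eq:form} holds. They then satisfy $\bspn\al=2^{(\ell(\alp0)-\ell(\bep0))/2}\,\bspn\be$.
\end{theorem}

\begin{proof}[Deduction of Theorems \ref{thm:S} and \ref{thm:A}]
Put $\chi_\pm=\frac12(\chi\pm\chi^\dagger)$, and likewise for $\psi$. Evaluation at the identity shows that any constant of proportionality is positive, so let $c>0$. The linear involution $\dagger$ commutes with reduction, so $\bar\chi=c\bar\psi$ is equivalent to the two equations
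\[
\bar\chi_-=c\bar\psi_-,\qquad\bar\chi_+=c\bar\psi_+.
\]

If $\al\ne\be$, then $\chi_-$ and $\psi_-$ have disjoint supports by Theorem~\ref{thm:Schur}(i). If $\al=\be$, then $\psi_-=-\chi_-$. Either way, the first equation holds if and only if $\bar\chi_-=\bar\psi_-=0$. By Theorem~\ref{thm:Schur}(i) again, this says that each of $\al,\be$ which splits has a part divisible by $3$. That is condition (ii) of the theorems.

For $G=\hS$ we have $\chi_+=2^{-\ep(\al)/2}\spn\al$. For $G=\hA$, Theorem~\ref{thm:Schur}(ii) shows that $\chi_+$ is the restriction of $2^{\ep(\al)/2-1}\spn\al$, a function which vanishes outside $\hA$. The same applies to $\psi$ and $\be$. So by Theorem~\ref{thm:avg} the second equation holds if and only if condition (i) holds and $c$ has the stated value.
\end{proof}

\section{Proportionality is an equality of products}\label{sec:prod}

Our aim in this section is the following criterion.

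\begin{proposition}\label{prop:crit}
For strict partitions $\al,\be$ of $n$, the functions $\bspn\al$ and $\bspn\be$ are proportional if and only if
\begin{equation}\label{eq:prod}
P_{\alp0}s_{\alp1}=P_{\bep0}s_{\bep1}.
\end{equation}
They then satisfy $\bspn\al=2^{(\ell(\alp0)-\ell(\bep0))/2}\,\bspn\be$.
\end{proposition}

We prove it by carrying the ideal $I$ over to the ring $W=\Gamma\otimes\Lambda[u^{\pm1}]$. For odd $k\ge1$, put $\pi_k=p_k\otimes1+1\otimes p_k\in W$.

\begin{lemma}\label{lem:Phi}
There is a linear bijection $\Phi\colon\Gamma\to W$ such that
\begin{enumerate}
\item $\Phi(v_\al)=\pm v_{\alp0}\otimes u^{d(\al)}s_{\la(\al)}$ for every strict partition $\al$;
\item $\Phi(p_{3k}f)=\pi_k\Phi(f)$ for all $f\in\Gamma$ and all odd $k\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be the substitution $u\mapsto-u$ on $\Lambda[u^{\pm1}]$. It anticommutes with every $\xi_m$ and $\xi_m^*$. Define operators on $W$, one for each integer index, by
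\[
\tphi_{3m}=\phi_m\otimes J,\qquad\tphi_{3m+1}=\sqrt2\,(1\otimes\xi_m),\qquad\tphi_{-3m-1}=(-1)^{m+1}\sqrt2\,(1\otimes\xi_m^*)\qquad(m\in\Z).
\]
The only non-zero anticommutators are that of $\tphi_{3m}$ with $\tphi_{-3m}$, which is $2(-1)^m$, and that of $\tphi_{3m+1}$ with $\tphi_{-3m-1}$, which is $2(-1)^{m+1}$. Since $B(0,\varnothing)=\Z_{<0}$, the element $1\in W$ is killed by the operators of negative index, and it is fixed by $\tphi_0$. So the $\tphi_m$ satisfy \eqref{eq:Cliff}. Furthermore, \eqref{eq:comm1} and \eqref{eq:comm2} give
\begin{equation}\label{eq:comm3}
[\pi_k,\tphi_m]=\tphi_{m+3k}\qquad(k\text{ odd}).
\end{equation}
For the third family of operators, the signs agree because $-(-1)^{m+1}=(-1)^{m-k+1}$.

Define $\Phi$ linearly by $\Phi(Q_\al)=\tphi_{\al_1}\cdots\tphi_{\al_{\ell(\al)}}(1)$. In this product the parts divisible by $3$ create $Q_{\alp0}$ in the first tensor factor. The other parts turn $\Z_{<0}$ into the set \eqref{eq:beads}, each contributing a factor $\pm\sqrt2$. This proves (i). In particular $\Phi$ takes a basis to a basis.

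Using only \eqref{eq:create} and \eqref{eq:Cliff}, we can compute $\phi_m(Q_\al)$ for any $m\in\Z$ by moving $\phi_m$ to the right. We find that $\phi_0(Q_\al)=\pm Q_\al$, and that for $m>0$
\[
\phi_m(Q_\al)=\begin{cases}0&m\in\al,\\ \pm Q_{\al\cup\{m\}}&m\notin\al,\end{cases}
\qquad
\phi_{-m}(Q_\al)=\begin{cases}\pm2Q_{\al\setminus\{m\}}&m\in\al,\\ 0&m\notin\al.\end{cases}
\]
The identical computation, with identical signs, is valid in $W$. Thus $\Phi\phi_m=\tphi_m\Phi$ for all $m\in\Z$.

Now \eqref{eq:comm1} and \eqref{eq:comm3} show that the operator $D=\Phi^{-1}\pi_k\Phi-p_{3k}$ commutes with every $\phi_m$. Hence $D(1)$ is killed by $\phi_{-m}$ for all $m>0$, and the last display shows that $D(1)$ is a constant. But $D(1)=\Phi^{-1}(\pi_k)-p_{3k}$ has no constant term, by (i). So $D(1)=0$, and then $D=0$ by \eqref{eq:create}. This proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crit}]
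By Lemma~\ref{lem:Phi}(ii), $\Phi(I)$ is the ideal of $W$ generated by the $\pi_k$. This ideal is the kernel of the ring homomorphism $W\to\Lambda[u^{\pm1}]$ given by $p_k\otimes1\mapsto-p_k$ and $1\otimes g\mapsto g$. For homogeneous $f\in\Gamma$, that homomorphism sends $f\otimes g$ to $(-1)^{\deg f}fg$. So by \eqref{eq:ideal} and Lemma~\ref{lem:Phi}(i), the equation $\bspn\al=c\,\bspn\be$ is equivalent to
\[
2^{\ell(\alp0)/2}u^{d(\al)}P_{\alp0}s_{\la(\al)}=\pm c\,2^{\ell(\bep0)/2}u^{d(\be)}P_{\bep0}s_{\la(\be)},
\]
with a sign depending only on $\al$ and $\be$. Every product $P_\mu s_\la$ has leading coefficient $1$. So a suitable $c$ exists if and only if
\[
d(\al)=d(\be)\qquad\text{and}\qquad P_{\alp0}s_{\la(\al)}=P_{\bep0}s_{\la(\be)}.
\]
In that case $|c|=2^{(\ell(\alp0)-\ell(\bep0))/2}$, and $c>0$ by evaluation at the identity.

When $d(\al)=d(\be)$, the second condition is equivalent to \eqref{eq:prod}: apply $\omega$ if $d(\al)\le0$. Finally, \eqref{eq:prod} itself implies $d(\al)=d(\be)$, by comparing degrees and using \eqref{eq:size}.
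\end{proof}

\section{Proportionality of the listed pairs}\label{sec:if}

Here we prove the `if' half of Theorem~\ref{thm:avg}. It follows from Proposition~\ref{prop:crit} and the next identity, which shows that under \eqref{eq:form} both sides of \eqref{eq:prod} equal $s_\rho s_\si s_\tau$.

\begin{proposition}\label{prop:identity}
For all $a,b\ge0$ we have $P_{\ka_a+\ka_b}=s_{\ka_a}s_{\ka_b}$.
\end{proposition}

\begin{proof}
If $a$ or $b$ is zero, this is Lemma~\ref{lem:stair}(i). We assume the identity for $(a,b)$ and prove it for $(a+1,b+1)$. Define Laurent series
\[
F_1(z)=H(z)\,T_z(s_{\ka_a})=\sum_if_iz^i,\qquad F_2(z)=H(-z)^{-1}\,T_z(s_{\ka_b})=\sum_jg_jz^j.
\]
By \eqref{eq:Bern}, $f_i=s_{(i,\ka_a)}$. This is a determinant of size $a+1$ whose rows begin with $h_i,h_{a-1},h_{a-3},\dots,h_{1-a}$. For $i=a-1,a-3,\dots$, its first row either repeats another row or is zero. Therefore
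\[
f_{a+1}=s_{\ka_{a+1}},\qquad f_{a-1}=f_{a-3}=\dots=0.
\]
The coefficients of $T_z(s_{\ka_b})$ lie in $\Gamma$, so applying $\omega$ to \eqref{eq:Bern} gives $g_j=\omega(s_{(j,\ka_b)})$. Therefore
\[
g_{b+1}=s_{\ka_{b+1}},\qquad g_{b-1}=g_{b-3}=\dots=0.
\]

Put $N=a+b+2$. By \eqref{eq:phi}, the coefficient of $z^N$ in $F_1(z)F_2(z)$ is $\phi_N(s_{\ka_a}s_{\ka_b})$. On the other hand, $F_1(z)F_2(-z)=T_z(s_{\ka_a})T_{-z}(s_{\ka_b})$ contains no positive power of $z$. So
\[
\sum_{i+j=N}f_ig_j=\phi_N(s_{\ka_a}s_{\ka_b}),\qquad\sum_{i+j=N}(-1)^jf_ig_j=0.
\]
Thus the first sum is twice the sum of its terms with $j\equiv b+1\pmod 2$. These terms have $i\equiv a+1\pmod2$, so they vanish unless $i\ge a+1$ and $j\ge b+1$. Only $(i,j)=(a+1,b+1)$ remains, and
\[
\phi_N(s_{\ka_a}s_{\ka_b})=2s_{\ka_{a+1}}s_{\ka_{b+1}}.
\]
The partition $\ka_{a+1}+\ka_{b+1}$ is $\ka_a+\ka_b$ with a new first part $N$. So by the inductive hypothesis and \eqref{eq:create}, the left-hand side is $2P_{\ka_{a+1}+\ka_{b+1}}$.
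\end{proof}

\section{Completeness of the list}\label{sec:onlyif}

The `only if' half of Theorem~\ref{thm:avg} comes from the following statement.

\begin{proposition}\label{prop:solve}
Let $\mu,\nu$ be strict partitions and $\si\ne\tau$ partitions such that $P_\mu s_\tau=P_\nu s_\si$. Then $\si$ and $\tau$ are $2$-cores, and there is a $2$-core $\rho$ with $\mu=\rho+\si$ and $\nu=\rho+\tau$.
\end{proposition}

Indeed, suppose that $\al\ne\be$ and that $\bspn\al$ and $\bspn\be$ are proportional, so that \eqref{eq:prod} holds. If $\alp1=\bep1$, then cancelling gives $\alp0=\bep0$, and \eqref{eq:size} forces $\al=\be$. So $\alp1\ne\bep1$, and Proposition~\ref{prop:solve} gives \eqref{eq:form}.

\subsection{Irreducibility of Schur functions}

As a polynomial ring over a field, $\Lambda$ has unique factorisation.

\begin{lemma}\label{lem:irr}
For every non-empty partition $\la$, the function $s_\la$ is irreducible in $\Lambda$.
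\end{lemma}

\begin{proof}
We use induction on $l=\ell(\la)$. If $l=1$, then $s_\la$ is one of the generators $h_k$. Let $l\ge2$, and let $M_i^j$ be the minor of the $l\times l$ matrix $(h_{\la_i-i+j})$ which omits row $i$ and column $j$. Put $N=\la_1+l-1$. The generator $h_N$ occurs only in the top right entry of the matrix. So $s_\la$ is linear in $h_N$, with coefficient $\pm M_1^l=\pm s_{(\la_2-1,\dots,\la_l-1)}$. This coefficient is non-zero and has degree $|\la|-N$.

If $s_\la$ is reducible, it therefore has an irreducible factor $g$ not involving $h_N$, and $g$ divides $M_1^l$. By the Desnanot--Jacobi identity, the determinant $s_\la$ divides $M_1^1M_l^l-M_1^lM_l^1$. Hence $g$ divides
\[
M_1^1M_l^l=s_{(\la_2,\dots,\la_l)}\,s_{(\la_1,\dots,\la_{l-1})}.
\]
Both factors on the right are irreducible by induction, and both have degree at least $|\la|-\la_1$. This contradicts $\deg g\le|\la|-N<|\la|-\la_1$.
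\end{proof}

\subsection{The common factor}\label{ss:solve}

\begin{proof}[Proof of Proposition \ref{prop:solve}]
By Lemma~\ref{lem:irr}, $s_\si$ and $s_\tau$ are coprime. So
\[
P_\mu=fs_\si,\qquad P_\nu=fs_\tau
\]
for some homogeneous $f\in\Lambda$. The degree in each $p_{2k}$ is additive on products, so $f$, $s_\si$ and $s_\tau$ all lie in $\Gamma$. By Lemma~\ref{lem:stair}(i) we can write $\si=\ka_a$ and $\tau=\ka_b$, and by symmetry we may assume $a<b$.

Let $\rho$ be the leading exponent of $f$, which is a strict partition, and put $r=\ell(\rho)$. Comparing leading terms gives $\mu=\rho+\si$ and $\nu=\rho+\tau$. We must show that $\rho$ is a $2$-core.

\smallskip
\emph{The case $r\ge b$.} As $\rho$ is strict, $\rho=\theta+\ka_r$ for a partition $\theta$ with $\ell(\theta)\le r$. In $r+1$ variables, Lemma~\ref{lem:stair}(ii) turns $P_\mu s_\tau=P_\nu s_\si$ into $s_{\theta+\si}/s_\si=s_{\theta+\tau}/s_\tau$. Setting these variables equal to $1$ and using \eqref{eq:Weyl}, we obtain
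\[
\prod_{1\le i<j\le r+1}\Bigl(1+\frac{\theta_i-\theta_j}{\si_i-\si_j+j-i}\Bigr)
=\prod_{1\le i<j\le r+1}\Bigl(1+\frac{\theta_i-\theta_j}{\tau_i-\tau_j+j-i}\Bigr).
\]
Since $a<b$, we have $\si_i-\si_j\le\tau_i-\tau_j$ for all $i<j$. So each factor on the left is at least the corresponding factor on the right. All the factors are positive, so corresponding factors must be equal. For $(i,j)=(1,r+1)$ this says $\theta_1/(a+r)=\theta_1/(b+r)$. Hence $\theta_1=0$ and $\rho=\ka_r$.

\smallskip
\emph{The case $r<b$.} In $b+1$ variables, Lemma~\ref{lem:stair}(ii) gives $fs_\tau=P_{\rho+\ka_b}=s_\rho s_\tau$. So $f=s_\rho$ in $b+1$ variables, and hence in $r+2$ variables. Evaluate both sides at $(x_1,\dots,x_r,y,-y)$. The last two variables contribute nothing to $p_k$ for odd $k$, and contribute $2y^k$ for even $k$. As $f\in\Gamma$, the result is independent of $y$. Taking the coefficient of $y^2$ and using \eqref{eq:MN}, we get
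\[
0=2\,\frac{\partial s_\rho}{\partial p_2}(x_1,\dots,x_r)=\sum_\eta\pm s_\eta(x_1,\dots,x_r),
\]
where $\eta$ runs over the partitions obtained by removing a rim $2$-hook from $\rho$. These have at most $r$ parts, so the polynomials $s_\eta(x_1,\dots,x_r)$ are linearly independent. The sum is therefore empty, which means that $\rho$ is a $2$-core.
\end{proof}

Theorem~\ref{thm:avg} is now proved, and with it Theorems~\ref{thm:S} and~\ref{thm:A}.

\end{document}
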